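# Optimal Anytime Regret in Dynamic Fair Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Divisible resources arrive one at a time and must be allocated on arrival to $n$ agents with linear utilities. Balseiro and Xia (2022) obtained bounded regret in egalitarian welfare for a known horizon and a known distribution with finite support. They asked about infinite horizons, infinitely many types, misspecified distributions and dependent arrivals. We study the infinite-horizon problem, in which the allocation is compared with the hindsight optimum at every time.

For every IID distribution with positive fluid prices, we determine the optimal regret up to a constant factor. One policy attains it without knowing the distribution or the horizon, and a clairvoyant cannot improve its order. The regret is bounded exactly when the fluid price is locally constant. It is $\Theta(T^{1/3})$ for densities bounded above and below, and $\Theta(\sqrt T)$ exactly when the fluid price is not unique.

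We then drop all stochastic assumptions. On every sequence with bounded utility ratios, a deterministic policy has worst regret within a factor $O(\log T/\log\log T)$ of one plus that of the best clairvoyant allocation. This factor is optimal. For the Nash social welfare, and every Hölder mean strictly between the egalitarian and utilitarian ones, the corresponding factor is $\Omega(\sqrt T)$.

## 1. Introduction

A food bank or a shared computing cluster has no last day. It receives resources indefinitely, and its treatment of the worst-off participant can be reviewed at any time. A guarantee for one date announced in advance says little about such a system.

Bounded regret in dynamic fair allocation relies on such a date. Balseiro and Xia (2022) show that the egalitarian welfare at a known time $T$ can be kept within $O(1)$ of the hindsight optimum. Their policy lets imbalances build up and removes them as $T$ approaches. Without a known horizon, imbalances must be removed continually, and each correction may send a resource to an agent who values it less.

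An allocation that must be good at all times faces two obstacles. The planner does not know the future, and the optimal allocations of different prefixes contradict one another. The second obstacle affects even a clairvoyant. We show that under the egalitarian welfare it accounts for nearly all of the regret.

**Contributions.** Our first result concerns IID arrivals from a distribution $P$ with arbitrary support. We assume only that the dual prices of the fluid problem are positive, which holds whenever utilities are positive. Let $r(\delta)$ measure how far these prices can move under a perturbation of size $\delta$. Theorem 1 shows that the optimal anytime regret has order
$$
\alpha(T)=\inf_{\delta>0}\Big\{\frac1\delta+T\delta\,r(\delta)\Big\}.
$$
The upper bound holds for a single policy that is given no information about $P$. The lower bound holds for allocations that know the whole sequence. There is no logarithmic gap, so the theorem identifies exactly when uniformly bounded regret survives on an infinite horizon.

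Our second result needs no arrival model. Let $\mathsf{CLV}_T$ be the least possible worst regret over the first $T$ periods of a given sequence. When utility ratios are bounded, Theorem 2 gives an online policy with worst regret $O((\mathsf{CLV}_T+1)\log T/\log\log T)$. Because this holds sequence by sequence, the policy is near-optimal for Markov, autocorrelated, drifting and adversarial arrivals at once. Theorem 3 gives a matching lower bound with two agents.

| Arrivals | Optimal anytime regret |
|---|---|
| IID, general | $\Theta(\alpha(T))$, up to an additive constant |
| IID, finite support and unique fluid price | $O(1)$ |
| IID, density bounded above and below | $\Theta(T^{1/3})$ |
| IID, fluid price not unique | $\Theta(\sqrt T)$ |
| Arbitrary, bounded utility ratios | worst-case ratio $\Theta(\log T/\log\log T)$ to $\mathsf{CLV}_T+1$ |

*Table 1. Summary of results for the egalitarian welfare.*

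### 1.1. Related work

**Fair allocation.** The closest work is Balseiro and Xia (2022), whose model we adopt. For unknown IID distributions, Agrawal and Devanur (2015), Devanur et al. (2019) and Kawase and Sumita (2022) obtain egalitarian regret of order $\sqrt T$. We know of no smaller earlier bound for an unknown horizon. For adversarial arrivals, Kawase and Sumita show that only a $1/n$ fraction of the optimum can be guaranteed asymptotically. Banerjee et al. (2026) prove minimax optimality of water-filling in a related model. These are worst-case guarantees, whereas Theorem 2 adapts to each sequence.

Yang et al. (2024) analyze one policy for the Nash welfare under several arrival models. Yang et al. (2026) prove polylogarithmic regret for smooth Hölder means with unknown IID arrivals, and exclude the egalitarian case. Our clairvoyant benchmark is a welfare analogue of temporal fair division, in which a known sequence must be allocated fairly on every prefix (He et al. 2019, Elkind et al. 2025).

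**Dynamic resource allocation.** With a known horizon, finitely many types allow constant regret (Bumpensanti and Wang 2020, Vera and Banerjee 2021). Continuous types give logarithmic or polynomial rates under various regularity conditions (Besbes et al. 2025, Jiang et al. 2025, Zhang 2026). In dynamic matching with finitely many types, Kerimov et al. (2024) and Gupta (2024) obtain bounded regret at all times under a general position condition.

The trade-off between imbalance and efficiency behind $\alpha(T)$ is familiar in queueing (Berry and Gallager 2002, Neely 2007, Qu and Varma 2026). It yields a cube-root rate in two-sided queues (Varma et al. 2023). Lifshits and Setterqvist (2015) show that foresight gains only a constant factor when following a Brownian path at quadratic cost. Section 4.3 credits the sources of our techniques.

### 1.2. Notation

We write $[m]=\{1,\dots,m\}$, $\Delta_n$ for the probability simplex, $\mathbf 1$ for the all-ones vector and $u*v$ for the entrywise product. Superscripts index agents, and $\bar z$ is the mean of the entries of $z$. A subscript $I$ denotes summation over a set $I$ of periods. Logarithms are natural, and $L(T)=\log T/\log\log T$ for $T\ge16$.

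The positive constants $c,C$ may change from line to line. In results on IID arrivals they depend on $P$. Elsewhere they are absolute unless subscripted.

## 2. Problem formulation

There are $n\ge2$ agents. In period $t=1,2,\dots$, a resource arrives with utility vector $b_t\in[0,1]^n$, and the planner chooses shares $x_t\in\Delta_n$. The agents receive $v_t=b_t*x_t$, and their cumulative utilities are $B_t=\sum_{s\le t}v_s$. A policy is *online* if $x_t$ depends only on $b_1,\dots,b_t$.

### 2.1. Welfare metric and prices

The egalitarian welfare at time $t$ is $\min_iB_t^i$. The hindsight optimum $\mathsf{OPT}_t$ is its largest value over all allocations of the first $t$ resources. Define
$$
R_t=\mathsf{OPT}_t-\min_iB_t^i,\qquad \overline R_T=\max_{t\le T}R_t,\qquad \mathsf{CLV}_T=\min_{x_1,\dots,x_T}\overline R_T .
$$
Each $\mathsf{OPT}_t$ may use a different allocation, while $\mathsf{CLV}_T$ must use one allocation for all prefixes.

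For a price vector $\lambda\ge0$, let $h(\lambda,b)=\max_i\lambda^ib^i$ and $H_t(\lambda)=\sum_{s\le t}h(\lambda,b_s)$. Linear programming duality gives
$$
\mathsf{OPT}_t=\min_{\lambda\in\Delta_n}H_t(\lambda).
$$
We describe an allocation by its *waste* and its *deficits*,
$$
\ell_t(\lambda)=h(\lambda,b_t)-\langle\lambda,v_t\rangle,\qquad e_t=\mathsf{OPT}_t\mathbf 1-B_t .
$$
The function $\ell_t$ is nonnegative, convex and $2$-Lipschitz for $\|\cdot\|_\infty$. Also $R_t=\max_ie_t^i$. Small regret forces both waste and deficits to be small.

**Lemma 1.** *Let $\lambda\in\Delta_n$ and $g=H_t(\lambda)-\mathsf{OPT}_t$. Every allocation satisfies $\ell_{[t]}(\lambda)\le R_t+g$. If $\min_i\lambda^i\ge1/\rho$, it also satisfies $\|e_t\|_1\le2\rho(R_t+g)$.*

### 2.2. Arrival models

**IID arrivals.** The $b_t$ are independent with law $P$. Put $f(\lambda)=\mathbb E\,h(\lambda,b_1)$ and $f^*=\min_{\Delta_n}f$. This is the dual of the fluid problem, and we call its minimizers *fluid prices*. Let $\mathcal P$ be the class of distributions on $[0,1]^n$ all of whose fluid prices are strictly positive.

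**Arbitrary arrivals.** The sequence may be chosen by an adaptive adversary. For $\rho\ge n$, the cost of keeping prices away from zero is
$$
\sigma_T(\rho)=\max_{t\le T}\Big(\min\{H_t(\lambda):\lambda\in\Delta_n,\ \min_i\lambda^i\ge1/\rho\}-\mathsf{OPT}_t\Big).
$$

**Lemma 2.** *(a) If all utilities are positive almost surely, then $P\in\mathcal P$.*

*(b) If $b_t^i\ge\beta b_t^j$ for all $t,i,j$ and some $\beta\in(0,1]$, then $\sigma_T(n/\beta)=0$.*

We refer to the condition in (b) as *bounded utility ratios*.

## 3. Fluid prices and IID arrivals

The prices that are optimal up to a perturbation of size $\delta$ form the set
$$
D(\delta)=\{\lambda\in\Delta_n: f(\lambda)\le f(\lambda')+\delta\|\lambda-\lambda'\|_1\text{ for all }\lambda'\in\Delta_n\}.
$$
It contains every minimizer of $f-\langle y,\cdot\rangle$ with $\|y\|_\infty\le\delta$. Let $r(\delta)$ be its diameter in $\|\cdot\|_1$, and define $\alpha(T)$ as in the introduction. Since $r\le2$, with equality for $\delta\ge1$, we have $1\le\alpha(T)\le3\sqrt T$. Let $\widehat D_t(\delta)$ be the same set with $H_t/t$ in place of $f$.

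A *price rule* $\pi$ consists of a price $\lambda\in\Delta_n$ and, for each nonempty $S\subseteq[n]$, a vector $\omega_S\in\Delta_n$ supported on $S$. It allocates $b$ according to $\pi(b)=\omega_S$, where $S=\arg\max_i\lambda^ib^i$. Our first policy fits a price rule to past arrivals, with a small advantage for agents who are behind.

> **Algorithm 1. Re-solving with Tilting ($\mathsf{RT}$).**
>
> Allocate the first resource arbitrarily. After each period $t\ge1$:
>
> 1. Let $\delta_t$ be the largest $\delta\in\{1/2,1/4,\dots\}$ such that all prices in $\widehat D_t(2\delta)$ are strictly positive and $t\delta^2\operatorname{diam}\widehat D_t(2\delta)\le1$. If there is none, allocate the next resource arbitrarily and skip steps 2 and 3.
> 2. Set $z_t=B_t-\bar B_t\mathbf 1$ and $y_t=-\delta_tz_t/\|z_t\|_2$, with $y_t=0$ if $z_t=0$. Among the average utility vectors $u$ attainable from the first $t$ resources, maximize $\min_i(u^i-y_t^i)$. Let $\lambda_t$ be an optimal dual price.
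> 3. Allocate the next resource by a price rule with price $\lambda_t$ that yields this optimal $u$ on the first $t$ resources.

The rule in step 3 exists. The price $\lambda_t$ minimizes $H_t/t-\langle y_t,\cdot\rangle$, so it lies in $\widehat D_t(\delta_t)$ and is strictly positive. By complementary slackness, $u-y_t$ is a multiple of $\mathbf 1$, and each past resource goes to maximizers of $\lambda_t^ib_s^i$. Take $\omega_S$ to be the average optimal allocation of the resources with maximizer set $S$, weighted by $h(\lambda_t,b_s)$. It is arbitrary if the total weight is zero. This preserves utilities because $b_s^i=h(\lambda_t,b_s)/\lambda_t^i$ for $i\in S$.

**Theorem 1.** *Fix $P\in\mathcal P$. There are constants $c,C>0$, depending only on $P$, such that the following hold for every $T\ge1$.*

*(a) The policy $\mathsf{RT}$ satisfies $\max_{t\le T}\mathbb E R_t\le C\alpha(T)$.*

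*(b) Every allocation, even one that depends on $P$, $T$ and the whole sequence, satisfies $1+\max_{t\le T}\mathbb E R_t\ge c\,\alpha(T)$.*

The two terms of $\alpha$ have a simple meaning. A restoring drift of size $\delta$ keeps utilities within about $1/\delta$ of one another. Producing it redirects about $\delta$ units of resource per period, each mispriced by at most $r(\delta)$.

**Corollary 1.** *Fix $P\in\mathcal P$.*

*(a) Uniformly bounded regret at all times is attainable if and only if $r(\delta)=0$ for some $\delta>0$. This holds if $P$ has finite support and a unique fluid price.*

*(b) The optimal regret is $\Theta(\sqrt T)$ if the fluid price is not unique, and $o(\sqrt T)$ otherwise.*

*(c) If $f(\lambda)-f^*=\Theta(\|\lambda-\lambda^*\|_1^\kappa)$ for some $\kappa>1$, the optimal regret is $\Theta(T^{(\kappa-1)/(2\kappa-1)})$. In particular, it is $\Theta(T^{1/3})$ if $P$ has a density on $[0,1]^n$ bounded above and away from zero.*

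For example, let $(1,\frac12)$ and $(\frac12,1)$ be equally likely. This is the degenerate instance of Balseiro and Xia (2022), and its regret at a known horizon is $O(1)$. Every price with $\lambda^1\in[\frac13,\frac23]$ is a fluid price, so its anytime regret is $\Theta(\sqrt T)$.

## 4. A policy with optimal competitive regret under arbitrary arrivals

For an arbitrary sequence, the past need not resemble the future. Our second policy, **Search and Balance** ($\mathsf{SB}$), instead follows the unknown clairvoyant allocation. By Lemma 1, the clairvoyant's utilities stay close to the observable vector $\mathsf{OPT}_t\mathbf 1$, and a single price explains nearly all of its decisions.

The policy operates in *runs*. A run has parameters $\rho\ge2$, $a\ge1$ and $N\ge16$, and lasts at most $N$ periods. We call $(\rho,a)$ *valid through period $T$* if some allocation $x^*$ and some $\lambda^\circ\in[1/\rho,1]^n$ satisfy
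$$
\|e_t^*\|_1\le a\quad(t\le T),\qquad \ell^*_{[T]}(\lambda^\circ)\le a. \tag{1}
$$
Stars refer to $x^*$ throughout this section and its proofs. The policy has three components.

**Price search.** The observable function
$$
\tilde\ell_t(\lambda)=h(\lambda,b_t)-(\mathsf{OPT}_t-\mathsf{OPT}_{t-1})\langle\lambda,\mathbf 1\rangle
$$
satisfies
$$
\ell_t^*(\lambda)-\tilde\ell_t(\lambda)=\langle\lambda,e_t^*-e_{t-1}^*\rangle. \tag{2}
$$
The error telescopes over time and is linear in $\lambda$. Nearby prices can therefore be compared much more accurately than distant ones.

The search exploits this with nested boxes. Put $d_0=1$ and $d_j=n^{-361^j}$ for $j\ge1$. Let $J\ge1$ be the least index with $d_J\le1/N$.

> **Algorithm 2. $\mathsf{Search}(j,Q)$.**
>
> The box $Q$ has $\|\cdot\|_\infty$-diameter at most $d_j$. The procedure continues until its caller stops it.
>
> If $j=J$, post the center of $Q$ as the price $\mu_t$ in every period.
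>
> Otherwise set $\theta=2a\sqrt{d_j}$ and $\varphi\equiv1$ on $Q$. For $\lambda\in Q$ and an interval $I$ of periods, define
> $$Q(\lambda)=\{\lambda'\in Q:\|\lambda'-\lambda\|_\infty\le d_{j+1}/2\},\qquad g_I(\lambda)=\min_{Q(\lambda)}\tilde\ell_I-\min_Q\tilde\ell_I .$$
> Repeat:
>
> 1. Let $\hat\lambda$ be the centroid of $\varphi$, and call $\mathsf{Search}(j+1,Q(\hat\lambda))$.
> 2. Stop that call after the first period in which $g_I(\hat\lambda)\ge2\theta$, where $I$ is the set of periods it has covered.
> 3. Multiply $\varphi$ by $\exp(-(g_I/\theta-1)_+)$.

**Balancing rule.** A run starts $\mathsf{Search}(0,[1/\rho,1]^n)$. It keeps priced deficits $Z_t=Z_{t-1}+\mu_t*(e_t-e_{t-1})$, initially zero. Set
$$
s=\frac{48a}{\log\log N},\qquad G=2s\log N+3a,\qquad \gamma=2(\log N)^{1/8},
$$
and define
$$
W_z(S)=\exp\Big(\frac{\sum_{i\in S}(z^i-\bar z)-G|S|(n-|S|)}{s}\Big),\qquad \Psi(z)=\frac s2\log\sum_{S\subseteq[n]}W_z(S).
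$$
Resource $t$ is given entirely to an agent $i$ maximizing
$$
\mu_t^i\,b_t^i\Big(1+\frac{\partial_i\Psi(Z_{t-1})}{3\gamma}\Big). \tag{3}
$$

**Restart schedule.** The parameters are found by trial. The absolute constant $C_0\ge1$ comes from Proposition 1 below.

> **Algorithm 3. Search and Balance ($\mathsf{SB}$).**
>
> For $m=2,3,\dots$, set $N=2^{2^m}$. Epoch $m$ consists of the periods up to $N$ that belong to no earlier epoch.
>
> 1. List the pairs of powers of two $\rho\ge2$, $a\ge1$ in nondecreasing order of $\rho^3a$. Start a run with the first pair.
> 2. Whenever some agent's deficit has grown by more than $C_0n^3\rho^2aL(N)$ during the current run, start a new run with the next pair.

### 4.1. Performance analysis

**Theorem 2.** *There is an absolute constant $C$ such that, for every arrival sequence, every $T\ge16$ and every $\rho\ge n$,*
$$
\overline R_T(\mathsf{SB})\le Cn^3\rho^4\,\big(\mathsf{CLV}_T+\sigma_T(\rho)+1\big)\,\frac{\log T}{\log\log T}.
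$$
*In particular, for bounded utility ratios, $\overline R_T(\mathsf{SB})\le C_{n,\beta}(\mathsf{CLV}_T+1)L(T)$.*

The policy is deterministic and has no tuning parameters. It never splits a resource, so the theorem also covers indivisible goods. Taking expectations gives the same comparison of $\mathbb E\overline R_T$ under any stochastic process with bounded utility ratios, against any policy designed for that process.

The dependence on $T$ is optimal, also when the clairvoyant's regret is large.

**Theorem 3.** *Let $n=2$. There are absolute constants $c,C$ with the following property. For every online policy and all integers $A\ge1$ and $T\ge CA$, some sequence in $[\frac12,1]^2$ has*
$$
\mathsf{CLV}_T\le3A,\qquad \overline R_T\ge cA\,L(T/A).
$$
*For randomized policies, the second bound holds in expectation.*

Theorem 2 follows by adding up the losses of the runs, once we know that a run with valid parameters is never abandoned.

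**Proposition 1.** *There is an absolute constant $C_0$ with the following property. If $(\rho,a)$ is valid through period $T$, then up to that period no deficit grows by more than $C_0n^3\rho^2aL(N)$ during a run with parameters $(\rho,a,N)$.*

The proof rests on two lemmas. The first says that the posted prices explain the clairvoyant's decisions and move little.

**Lemma 3.** *In the setting of Proposition 1, with sums over the periods of the run up to $T$,*
$$
\sum_t\ell_t^*(\mu_t)\le Ca\,n\log n\sqrt{\log N},\qquad \sum_t\|\mu_t-\mu_{t-1}\|_\infty\le Cn\log n .
$$

The second says that an error of order $a$ in the deficits cannot reverse a significant preference between two agents.

**Lemma 4.** *Let $\|z-z'\|_1\le3a$ and $i,j\in[n]$. Put $p=\partial_j\Psi(z)-\partial_i\Psi(z)$, and define $p'$ likewise at $z'$. Then either $|p|,|p'|\le1/N$, or $p\ne0$ and $1/\gamma\le p'/p\le\gamma$.*

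### 4.2. The need for egalitarian welfare and positive prices

The Hölder mean with exponent $q$ is $w_q(B)=(\frac1n\sum_i(B^i)^q)^{1/q}$, read as the geometric mean when $q=0$. Regret and $\mathsf{CLV}_T$ can be defined for it in the same way.

**Proposition 2.** *Fix any online policy.*

*(a) Let $n=2$ and $q\in(-\infty,1)$. For arbitrarily large $T$, some sequence in $[\frac14,1]^2$ has $\mathsf{CLV}_T\le C_q$ and $R_T\ge c_q\sqrt T$ under $w_q$.*

*(b) Let $n=3$ and let $T$ be divisible by $3$. Some sequence in $\{0,1\}^3$ has $\mathsf{CLV}_T=0$ and $R_T\ge T/6$ under the egalitarian welfare.*

Part (b) shows that $\sigma_T$ cannot be dropped from Theorem 2. Part (a) reverses the picture for a known horizon and distribution, where smooth metrics are the easy ones. A smooth metric lets a clairvoyant prepare an imbalance of order $\sqrt T$ at constant cost. The egalitarian metric charges for that imbalance immediately.

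### 4.3. Technical novelty

Several ingredients come from earlier work. Querying the centroid of a log-concave density and discounting inconsistent points is the method of Paes Leme et al. (2022) for corrupted contextual search. Learning a price that explains another party's decisions is online inverse optimization; see Cai et al. (2026). Exponential prices go back to Awerbuch et al. (1993). Invariants over sets of agents, with the profile $|S|(n-|S|)$, are familiar from the carpool problem (Ajtai et al. 1998). Comparison with a hidden stable solution is standard in adversarial load balancing (Anshelevich et al. 2008).

Two difficulties require more. First, the clairvoyant's decisions are never observed, and its cumulative utilities are known only up to $a$. A direct cutting-plane search loses order $a$ on each of about $\log T$ cuts, which already exceeds the optimal bound. The nested search shrinks the observation error with the box and keeps the total price movement independent of $T$.

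Second, exponential prices set separately for each agent are unstable under this error. Two agents with large and nearly equal deficits can be ranked incorrectly by a wide margin. The potential $\Psi$ gives such agents almost the same price adjustment, which is the content of Lemma 4.

## 5. Conclusion

We determined the order of anytime egalitarian regret for every IID distribution with positive fluid prices. We also found the optimal dependence on $T$ of the competitive ratio for arbitrary arrivals with bounded utility ratios. Foresight is worth a constant factor in the first model and a factor $\Theta(\log T/\log\log T)$ in the second.

We have not optimized the dependence on $n$ and $\rho$ or analyzed running times. Theorem 1 leaves out distributions with a zero fluid price. It also remains open whether one policy can attain both guarantees.

# Appendices

## A. Proofs

### A.1. Proof of Lemma 1

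The vector $R_t\mathbf 1-e_t$ is nonnegative, and
$$
\ell_{[t]}(\lambda)+\langle\lambda,R_t\mathbf 1-e_t\rangle=R_t+g .
$$
Both terms on the left are nonnegative, so each is at most $R_t+g$. If $\min_i\lambda^i\ge1/\rho$, then $\rho\ge n$ and $\|e_t\|_1\le nR_t+\rho(R_t+g)\le2\rho(R_t+g)$. ∎

### A.2. Proof of Lemma 2

(a) Let $\lambda\in\Delta_n$ have $\lambda^i=0$. Since $h(\lambda,b)>0$ almost surely, raising $\lambda^i$ by $\epsilon$ increases $f$ by $o(\epsilon)$, by dominated convergence. Renormalizing divides $f$ by $1+\epsilon$. As $f(\lambda)>0$, the price $\lambda$ is not optimal.

(b) Take a minimizer $\lambda$ of $H_t$, and raise every entry below $\beta\max_j\lambda^j$ to that value. No $h(\lambda,b_s)$ changes. Renormalizing cannot increase $H_t$, and it leaves every entry at least $\beta/n$. ∎

### A.3. Proof of Theorem 1(a)

Fix a fluid price $\lambda^*$. On $D(\delta)$ we have $f\le f^*+2\delta$. By compactness, there are a power of two $\delta_*\le1/2$ and a number $\rho$ such that every price in $D(3\delta_*)$ has all entries at least $1/\rho$.

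Define the estimation error over price rules by
$$
\varepsilon_t=\sup_\pi\Big\|\frac1t\sum_{s\le t}b_s*\pi(b_s)-\mathbb E[b_1*\pi(b_1)]\Big\|_\infty .
$$
Lemma 5 in Appendix B gives
$$
\mathbb P(\varepsilon_t>u)\le C\exp(-ctu^2),\qquad \widehat D_t(\delta)\subseteq D(\delta+\varepsilon_t),\qquad D(\delta)\subseteq\widehat D_t(\delta+\varepsilon_t). \tag{4}
$$
As $\alpha$ is nondecreasing, it suffices to bound $\mathbb ER_T$. From $\mathsf{OPT}_T\le H_T(\lambda^*)$,
$$
R_T\le\ell_{[T]}(\lambda^*)+2\|z_T\|_2. \tag{5}
$$

**Step 1: the target scale.** Let $\delta^\circ$ be the largest power of two with $\delta^\circ\le\delta_*$ and $T(\delta^\circ)^2r(3\delta^\circ)\le1$. We claim that $1/\delta^\circ\le C\alpha(T)$.

This is clear if $\delta^\circ=\delta_*$. Otherwise $4T(\delta^\circ)^2r(6\delta^\circ)>1$. Then $\delta\le6\delta^\circ$ implies $1/\delta\ge1/(6\delta^\circ)$, while $\delta>6\delta^\circ$ implies $T\delta r(\delta)>1/\delta^\circ$. The claim follows.

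Put $\eta_0=1$ and $\eta_t=\varepsilon_t\mathbf 1\{\varepsilon_t>\delta^\circ/(2\sqrt n)\}$ for $t\ge1$. By (4) and Cauchy–Schwarz,
$$
\sum_{t\ge0}\mathbb E\eta_t\le1+C\sum_{t\ge1}t^{-1/2}\exp(-ct(\delta^\circ)^2)\le C/\delta^\circ. \tag{6}
$$

Let $1\le t<T$. By (4), $\delta_t$ exists whenever $\varepsilon_t\le\delta_*$. If $\eta_t=0$, then $\widehat D_t(2\delta^\circ)\subseteq D(3\delta^\circ)$, so $\delta_t\ge\delta^\circ$.

Write $\mathbb E_t$ for expectation given $b_1,\dots,b_t$, and let $m_t=\mathbb E_tv_{t+1}$. When $\delta_t$ exists,
$$
m_t=u_t\mathbf 1+y_t+\xi_t\quad\text{for some }u_t\in\mathbb R\text{ and }\|\xi_t\|_\infty\le\varepsilon_t. \tag{7}
$$

**Step 2: waste.** Suppose $\delta_t$ exists. Then $\langle\lambda_t,m_t\rangle=f(\lambda_t)\ge f^*$ and $\lambda_t\in D(\delta_t+\varepsilon_t)$. By (7),
$$
\mathbb E_t\ell_{t+1}(\lambda^*)=f^*-\langle\lambda^*,m_t\rangle\le\langle\lambda_t-\lambda^*,m_t\rangle\le(\delta_t+\varepsilon_t)\,r(\delta_t+\varepsilon_t). \tag{8}
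$$
Call $t$ *typical* if $\delta_t$ exists, $\delta_t\ge\delta^\circ$ and $\varepsilon_t\le\delta_t/2$.

If $t$ is not typical, then $\eta_t=\varepsilon_t$. Moreover, either $\delta_t$ does not exist and $\varepsilon_t>\delta_*$, or $\delta_t\le2\sqrt n\,\varepsilon_t$. In both cases the expected waste is at most $C\eta_t$. This bound also holds for $t=0$.

If $t$ is typical and $\delta_t=\delta$, then $D(3\delta/2)\subseteq\widehat D_t(2\delta)$, so $t\delta^2r(3\delta/2)\le1$. By (8), each such period contributes at most $\frac32\delta\,r(3\delta/2)$. Together they contribute at most $3/(2\delta)$.

Summing over powers of two $\delta\ge\delta^\circ$ and using (6), we obtain $\mathbb E\ell_{[T]}(\lambda^*)\le C/\delta^\circ$.

**Step 3: imbalance.** There is a constant $C_1$ such that, for all $0\le t<T$,
$$
\langle z_t,m_t\rangle\le(-\delta^\circ/2+C_1\eta_t)\|z_t\|_2 .
$$
If $\eta_t=0$, this follows from (7), since $-\delta_t+\sqrt n\,\varepsilon_t\le-\delta^\circ/2$. If $\eta_t>0$, then $\delta^\circ/2\le\sqrt n\,\eta_t$. In that case the left side is at most $\sqrt n\,\eta_t\|z_t\|_2$ when $\delta_t$ exists, and at most $(\eta_t/\delta_*)\|z_t\|_2$ otherwise.

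We now use an exponential drift argument in the manner of Hajek (1982). Set $\theta=\delta^\circ/4$, $K=2/\theta$ and $U_t=(\|z_t\|_2^2+K^2)^{1/2}$. As a function of $z_t$, this is $1$-Lipschitz with Hessian norm at most $1/K$. Since $\|z_{t+1}-z_t\|_2\le1$,
$$
\mathbb E_t[U_{t+1}-U_t]-C_1\eta_t\le-2\theta\frac{\|z_t\|_2}{U_t}+\frac\theta4 .
$$
The right side is at most $-\theta$ when $\|z_t\|_2\ge K$, and at most $\theta/4$ always.

Let $M_t=\exp(\theta U_t-\theta C_1\sum_{s<t}\eta_s)$. If $\|z_t\|_2\ge K$, Hoeffding's lemma gives $\mathbb E_tM_{t+1}\le\exp(-\theta^2/2)M_t$. Otherwise it gives $\mathbb E_tM_{t+1}\le\exp(\theta^2)M_t$, and $M_t\le\exp(3)$. Hence
$$
\mathbb EM_{t+1}\le\exp(-\theta^2/2)\,\mathbb EM_t+C\theta^2 .
$$
As $M_0=\exp(2)$, it follows that $\mathbb EM_T\le C$. Jensen's inequality and (6) yield $\mathbb E\|z_T\|_2\le C/\delta^\circ$. With (5) and Steps 1 and 2, this proves the bound. ∎

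### A.4. Proof of Theorem 1(b)

We keep $\lambda^*,\delta_*,\rho$ and $\varepsilon_t$ from A.3. Fix any allocation and put $A=1+\max_{t\le T}\mathbb ER_t$.

If $\varepsilon_t\le\delta_*$, a minimizer of $H_t$ lies in $D(\delta_*)$, and Lemma 1 gives $\|e_t\|_1\le2\rho R_t$. In all cases $\|e_t\|_1\le nt$. Thus, by (4),
$$
\mathbb E\|e_t\|_1\le CA\qquad(t\le T). \tag{9}
$$

Let $M$ be a large constant depending on $P$. In this proof, $c$ and $C$ do not depend on $M$. Set
$$
\tau=\lceil(MA)^2\rceil,\qquad\delta=\frac1{M\sqrt\tau},\qquad r=r(\delta).
$$
If $T<M^4\tau$, then $\alpha(T)\le3\sqrt T\le6M^3A$. If $r=0$, then $\alpha(T)\le1/\delta\le2M^2A$. So assume $T\ge M^4\tau$ and $r>0$. The event $\mathcal E=\{\varepsilon_T\le\delta\}$ then fails with probability at most $C\exp(-cM^2)$.

**Step 1: a fluctuating statistic.** Choose $\lambda'\in D(\delta)$ with $\|\lambda'-\lambda^*\|_1\ge r/2$, and let $\zeta_t=h(\lambda',b_t)-h(\lambda^*,b_t)$. Then $|\zeta_t|\le r$ and $0\le\mathbb E\zeta_t\le\delta r$.

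We claim that $\mathbb E\zeta_t^2\ge cr^2$. First, $f^*>0$. Otherwise $b=0$ almost surely and every price is optimal, contrary to $P\in\mathcal P$. Next, every agent $i$ satisfies
$$
\mathbb P\big(\lambda^{*i}b^i=h(\lambda^*,b)>0\big)>0 .
$$
If not, raising $\lambda^{*i}$ slightly and renormalizing would lower $f$, as in A.2.

Now let $i$ maximize $\lambda'^i/\lambda^{*i}$, and write the maximum as $1+\vartheta$. Then $\vartheta\ge\|\lambda'-\lambda^*\|_1/2\ge r/4$. On the event displayed above, $\zeta_t=\vartheta h(\lambda^*,b_t)$. This proves the claim, and $\operatorname{Var}\zeta_t\ge cr^2$ for large $M$.

Split the first $k\tau$ periods into $k=\lfloor T/\tau\rfloor$ consecutive blocks of length $\tau$. Let $X=\sum_I|\zeta_I|$, summed over the blocks. The centered sum $V=\zeta_I-\mathbb E\zeta_I$ has $\mathbb EV^2\ge c\tau r^2$ and $\mathbb EV^4\le C\tau^2r^4$. By Hölder's inequality,
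$$
\mathbb E|\zeta_I|\ge\tfrac12\mathbb E|V|\ge\tfrac12(\mathbb EV^2)^{3/2}(\mathbb EV^4)^{-1/2}\ge cr\sqrt\tau .
$$
Also $\mathbb EX^2\le k^2(\tau r^2+\tau^2\delta^2r^2)\le2k^2\tau r^2$. For large $M$, Cauchy–Schwarz therefore gives
$$
\mathbb E[X\mathbf 1_{\mathcal E}]\ge ckr\sqrt\tau. \tag{10}
$$

**Step 2: fluctuations cause waste or deficits.** For a block $I=(s,t]$, the identity $\langle\lambda'-\lambda^*,\mathbf 1\rangle=0$ gives
$$
\zeta_I=\ell_I(\lambda')-\ell_I(\lambda^*)-\langle\lambda'-\lambda^*,e_t-e_s\rangle .
$$
Waste is nonnegative, so
$$
X\le\ell_{[T]}(\lambda')+\ell_{[T]}(\lambda^*)+2r\sum_{j\le k}\|e_{j\tau}\|_1 .
$$
On $\mathcal E$, both $\lambda'$ and $\lambda^*$ lie in $\widehat D_T(2\delta)$, and every minimizer of $H_T$ lies in $D(\delta)$. Hence $H_T-\mathsf{OPT}_T\le2T\delta r$ at both prices. Lemma 1, (9) and (10) now give
$$
ckr\sqrt\tau\le2A+4T\delta r+CkrA\le2A+\frac CMkr\sqrt\tau .
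$$
For large $M$, this implies $kr\sqrt\tau\le CA$. Consequently $T\delta r\le2kr\sqrt\tau/M\le CA$, and $\alpha(T)\le(2M^2+C)A$. ∎

### A.5. Proof of Corollary 1

By Theorem 1, it suffices to estimate $\alpha$.

(a) If $r(\delta)=0$, then $\alpha(T)\le1/\delta$. If $r$ is positive on $(0,\infty)$, then $\alpha(T)\ge\min\{1/\delta,T\delta r(\delta)\}$ for each $\delta$, so $\alpha(T)\to\infty$.

For finite support, $f$ is polyhedral. A unique minimizer then satisfies $f(\lambda)-f^*\ge c\|\lambda-\lambda^*\|_1$, so $r(\delta)=0$ for $\delta<c$.

(b) Without uniqueness, $r$ is bounded below and $\alpha(T)\ge c\sqrt T$. With uniqueness, compactness gives $r(\delta)\to0$ as $\delta\to0$. Taking $\delta=M/\sqrt T$ shows that $\limsup\alpha(T)/\sqrt T\le1/M$ for every $M$.

(c) The lower growth bound gives $r(\delta)\le C\delta^{1/(\kappa-1)}$. For the converse, let $\delta$ be small. Choose $\lambda$ at distance $d=c\delta^{1/(\kappa-1)}$ from $\lambda^*$, and put $y=\delta\operatorname{sign}(\lambda-\lambda^*)$. A minimizer $\lambda'$ of $f-\langle y,\cdot\rangle$ lies in $D(\delta)$ and satisfies
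$$
\delta\|\lambda'-\lambda^*\|_1\ge\delta d-Cd^\kappa\ge\delta d/2 .
$$
Thus $r(\delta)=\Theta(\delta^{1/(\kappa-1)})$, and optimizing over $\delta$ gives the rate.

For a density, let $i^*(b)$ be the almost surely unique maximizer of $\lambda^{*i}b^i$. First-order optimality at the interior point $\lambda^*$ gives
$$
f(\lambda)-f^*=\mathbb E\big[h(\lambda,b)-\lambda^{i^*}b^{i^*}\big].
$$
Put $d=\|\lambda-\lambda^*\|_1$. The integrand lies in $[0,d]$. It vanishes unless two of the numbers $\lambda^{*i}b^i$ are within $d$, which has probability $O(d)$.

Conversely, choose $i,j$ with $\lambda^i\le\lambda^{*i}$ and $\lambda^j\ge(1+d/2)\lambda^{*j}$. For a small constant $c$, consider the event that $i^*=i$, $\lambda^{*i}b^i\in[c,2c]$ and $\lambda^{*j}b^j\ge(1-d/8)\lambda^{*i}b^i$. It has probability $\Omega(d)$, and on it the integrand is at least $cd/4$. Hence $\kappa=2$. ∎

### A.6. Proof of Theorem 2

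Let $x^*$ attain $\mathsf{CLV}_T$, and put $a_0=2\rho(\mathsf{CLV}_T+\sigma_T(\rho)+1)$. Apply Lemma 1 at each $t\le T$, using the price from the definition of $\sigma_T(\rho)$. This shows that $(\rho,a_0)$ is valid through $T$.

Round both entries up to powers of two. The resulting pair $(\rho_1,a_1)$ is still valid, and $V:=\rho_1^3a_1\le16\rho^3a_0$. By Proposition 1, no epoch moves past this pair up to time $T$.

Deficits grow by at most one per period. A run with parameters $(\rho',a')$ therefore adds at most $2C_0n^3\rho'^2a'L(N)$ to any deficit. Over the listed pairs,
$$
\sum_{\rho'^3a'\le V}\rho'^2a'\le\sum_{\rho'=2,4,\dots}\frac{2V}{\rho'}\le2V .
$$
Thus an epoch adds at most $4C_0n^3VL(N)$ to any deficit.

In epoch $m$ we have $L(N)=\Theta(2^m/m)$, and the epoch containing $T$ has $N\le T^2$. The sum of $L(N)$ over the epochs up to $T$ is therefore at most $CL(T)$. Since $R_t=\max_ie_t^i$, the theorem follows. ∎

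### A.7. Proof of Proposition 1

Number the periods of the run from $1$, so that index $0$ denotes its start, and put $\mu_0=\mu_1$. Define
$$
\Phi(z)=\langle\mathbf 1,z\rangle+\Psi(z),\qquad Y_t=Z_t-\mu_t*e_t^* .
$$
Every partial derivative of $\Psi$ lies in $[-\frac12,\frac12]$, so $\Phi$ is $\frac32$-Lipschitz for $\|\cdot\|_1$. Moreover, $\|Y_t-Z_t\|_1\le a$ and
$$
Y_t-Y_{t-1}=\mu_t*(v_t^*-v_t)-(\mu_t-\mu_{t-1})*e_{t-1}^*. \tag{11}
$$

**Step 1: one period.** Let $i$ be the agent chosen by (3), and put $y=\mu_t*b_t\in[0,1]^n$. By the mean value theorem, there is $z'$ with $\|z'-Z_{t-1}\|_1\le a+2\le3a$ such that
$$
\Phi\big(Y_{t-1}+\mu_t*(v_t^*-v_t)\big)-\Phi(Y_{t-1})=\sum_jx_t^{*j}E_j,
$$
where $E_j=(1+\partial_j\Psi(z'))y^j-(1+\partial_i\Psi(z'))y^i$.

Fix $j$, and take $p,p'$ as in Lemma 4 with $z=Z_{t-1}$. Rearranging gives
$$
E_j=(1+\partial_i\Psi(z'))(y^j-y^i)+p'y^j,
$$
while the choice of $i$ gives
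$$
\Big(1+\frac{\partial_i\Psi(Z_{t-1})}{3\gamma}\Big)(y^j-y^i)\le-\frac{p\,y^j}{3\gamma}. \tag{12}
$$
Both coefficients of $y^j-y^i$ lie in $[\frac12,\frac32]$. Hence $E_j\le\big((-p)_+/\gamma+p'\big)y^j$. Lemma 4 leaves three cases.

- If $|p|,|p'|\le1/N$, then $E_j\le2/N$.
- If $p<0$ and $p'\le p/\gamma$, then $E_j\le0$.
- If $p>0$ and $p'\le\gamma p$, then (12) gives $E_j\le\gamma p\,y^j\le\frac92\gamma^2(y^i-y^j)$.

In every case, $E_j\le5\gamma^2(h(\mu_t,b_t)-y^j)+2/N$. Averaging over $x_t^*$ and using (11),
$$
\Phi(Y_t)-\Phi(Y_{t-1})\le5\gamma^2\ell_t^*(\mu_t)+\frac2N+\frac32a\|\mu_t-\mu_{t-1}\|_\infty. \tag{13}
$$

**Step 2: priced deficits.** We have $\Phi(0)\le\frac s2n\log2\le Cna$. Put $\Gamma=Ca\,n\log n\,(\log N)^{3/4}$, with $C$ large. Summing (13) and applying Lemma 3 gives $\Phi(Z_t)\le\Gamma$.

Also $\langle\mu_t,v_t^*-v_t\rangle\ge-\ell_t^*(\mu_t)$. Summing (11) and applying Lemma 3 again gives $\langle\mathbf 1,Z_t\rangle\ge-\Gamma$. As $\Psi\ge0$, we conclude that $|\langle\mathbf 1,Z_t\rangle|\le\Gamma$ and $\Psi(Z_t)\le2\Gamma$.

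The sets $\{i\}$ and $[n]\setminus\{i\}$ show that $2\Psi(z)\ge|z^i-\bar z|-(n-1)G$. Therefore
$$
\|Z_t\|_\infty\le5\Gamma+nG\le Ca\,n\log n\,L(N).
$$

**Step 3: actual deficits.** Summation by parts gives
$$
e_t^i-e_0^i=\sum_{u=1}^t\frac{Z_u^i-Z_{u-1}^i}{\mu_u^i}=\frac{Z_t^i}{\mu_t^i}-\sum_{u=1}^tZ_{u-1}^i\Big(\frac1{\mu_u^i}-\frac1{\mu_{u-1}^i}\Big).
$$
All prices are at least $1/\rho$. By Lemma 3 and Step 2, the right side is at most
$$
(\rho+C\rho^2n\log n)\cdot Ca\,n\log n\,L(N)\le C_0n^3\rho^2aL(N).
$$
This is the claimed bound. ∎

### A.8. Proof of Lemma 3

We use Grünbaum's inequality for log-concave densities: every half-space containing the centroid carries at least a fraction $\exp(-1)$ of the mass (Lovász and Vempala 2007).

**Step 1: one call.** Consider a call $\mathsf{Search}(j,Q)$ with $j<J$. Define its *cost* $F$ as the minimum over $Q$ of the total waste of $x^*$ during the call. Let $\lambda^\dagger$ attain this minimum. We count only subcalls that cover at least one period.

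By (1) and (2), for any interval $I$ the function $\ell_I^*-\tilde\ell_I$ varies by at most $2ad_j\le\theta$ on $Q$. Hence
$$
\Big|g_I(\lambda)-\Big(\min_{Q(\lambda)}\ell_I^*-\min_Q\ell_I^*\Big)\Big|\le\theta. \tag{14}
$$

Take a subcall covering $I$, whether completed or interrupted. Before its last period, the stopping statistic was below $2\theta$. The waste in that last period varies by at most $2d_j\le\theta$ on $Q$. By (14), the cost of the subcall is at most $\min_Q\ell_I^*+4\theta$. If there are $\nu$ subcalls, their costs therefore sum to at most $F+4\theta\nu$.

We next bound $\nu$. Each $g_I$ is convex, being a partial minimum of a convex function under a jointly convex constraint. Thus $\varphi$ remains log-concave.

At a completed subcall, $g_I\ge2\theta$ on the part of $Q$ in some half-space containing $\hat\lambda$. The update therefore multiplies $\int\varphi$ by at most
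$$
1-\exp(-1)\big(1-\exp(-1)\big)\le\exp(-1/4).
$$
On the other hand, $\lambda\in Q(\lambda^\dagger)$ implies $\lambda^\dagger\in Q(\lambda)$. For such $\lambda$, (14) gives $(g_I(\lambda)-\theta)_+\le\ell_I^*(\lambda^\dagger)$. So $\varphi\ge\exp(-F/\theta)$ on $Q(\lambda^\dagger)$ throughout the call. This box has at least a fraction $(d_{j+1}/2)^n$ of the volume of $Q$.

Comparing these two bounds, and allowing for one interrupted subcall,
$$
\nu\le4F/\theta+5n\log(2/d_{j+1}).
$$

**Step 2: all levels.** Let $\nu_j$ be the number of calls at level $j$, and let $aM_j$ be their total cost. Then $\nu_0=1$, and $M_0\le1$ by (1). Step 1 gives
$$
\nu_{j+1}\le\frac{2M_j}{\sqrt{d_j}}+5n\nu_j\log\frac2{d_{j+1}},\qquad M_{j+1}\le M_j+8\sqrt{d_j}\,\nu_{j+1}.
$$
For $j\ge1$, put $u_j=\sqrt{d_{j-1}}\,\nu_j$ and $S_j=M_j+u_j$. Then $S_1\le Cn\log n$. Writing $k=361$, we have for $j\ge1$
$$
5n\sqrt{d_j/d_{j-1}}\,\log(2/d_{j+1})\le10k^{j+1}n^{2-k^j/4}\le1 .
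$$
It follows that $u_{j+1}\le2M_j+u_j\le2S_j$, and so $S_{j+1}\le M_j+9u_{j+1}\le19S_j$.

Minimality of $J$ gives $19^{J-1}=\sqrt{k^{J-1}}\le\sqrt{\log_2N}$. Hence $M_J\le Cn\log n\sqrt{\log N}$. Boxes at level $J$ have diameter at most $1/N$, so $\sum_t\ell_t^*(\mu_t)\le aM_J+2$. This is the first bound.

When the posted price changes, let $j+1$ be the smallest level at which a new call starts. The old and new prices lie in the same box of level $j$. The total movement is therefore at most
$$
\sum_{j<J}d_j\nu_{j+1}=\sum_{j<J}\sqrt{d_j}\,u_{j+1}\le S_1\sum_{j\ge0}19^j\sqrt{d_j}\le2S_1 .
$$
This is the second bound. ∎

### A.9. Proof of Lemma 4

Assume $i\ne j$. Draw $S$ with probability proportional to $W_z(S)$, and let $\chi(z)$ be the probability that it contains exactly one of $i,j$. Pairing $S\cup\{i\}$ with $S\cup\{j\}$ gives
$$
p=\tfrac12\,\chi(z)\tanh\frac{z^j-z^i}{2s}. \tag{15}
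$$
For $S$ containing neither agent,
$$
W_z(S\cup\{i\})\,W_z(S\cup\{j\})=\exp(-2G/s)\,W_z(S)\,W_z(S\cup\{i,j\}).
$$
By the arithmetic–geometric mean inequality,
$$
W_z(S\cup\{i\})+W_z(S\cup\{j\})\le\exp\Big(\frac{|z^j-z^i|/2-G}s\Big)\big(W_z(S)+W_z(S\cup\{i,j\})\big).
$$
Thus $|z^j-z^i|\le G$ implies $\chi(z)\le\exp(-G/(2s))\le1/N$. If this gap is at most $G$ at both $z$ and $z'$, the first alternative holds.

Otherwise the two gaps have the same sign, and both have absolute value at least $G-3a\ge2s$. The hyperbolic tangents in (15) then have the same sign and absolute values in $[\frac12,1]$. From $z$ to $z'$, each weight changes by a factor of at most $\exp(3a/s)$. So $\chi$ changes by a factor of at most $\exp(6a/s)=\gamma/2$, and the second alternative holds. ∎

### A.10. Proof of Theorem 3

The mean allocation of a randomized online policy is itself online, and regret is convex in the allocation. It therefore suffices to treat deterministic policies.

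We build the sequence together with a reference allocation, measuring all quantities in units of $A$. Every resource will have largest utility $1$. Let $u$ be the amount of resource the policy has given to agent 1, minus the amount the reference has given. Let $W$ be the number of resources so far minus the policy's total utility. Define $V$ in the same way for the reference.

Fix an integer $K\ge2$, and put $\epsilon(u)=(K+1)^{-2(u+K+2)}$. A round starts with $A$ copies of $(1-\epsilon,1)$, where $\epsilon$ is the current value of $\epsilon(u)$. Let $x$ be the fraction of them that the policy gives to agent 1.

- If $x\ge\frac12$, the reference gives them to agent 2. Then $A$ copies of $(1,\frac12)$ arrive, and the reference gives these to agent 1.
- If $x<\frac12$, the reference gives them to agent 1. Then $A$ copies of $(\frac12,1)$ arrive, and the reference gives these to agent 2.

Stop after the first round that ends with $|u|\ge K$, $W\ge K$ or $V\ge1$.

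**Length.** Within a round, $u$ stays within $1$ of its starting value. Hence, at all times,
$$
(K+1)^{-4K-6}\le\epsilon(u)\le(K+1)^{-2},\qquad|\epsilon'(u)|\le1,\qquad V\le2 .
$$
Each round adds at least $\epsilon$ to $V+2W$. So there are $K^{O(K)}$ rounds, and they fit in $T$ periods for $K=\lfloor cL(T/A)\rfloor$. Fill the remaining periods with $(1,1)$, which the reference splits equally.

**Comparing the losses.** We follow the changes of $\epsilon(u)$.

If $x\ge\frac12$, the first half of the round lowers $\epsilon(u)$ by at most $\epsilon$ and raises $W$ by at least $\epsilon/2$. If $x<\frac12$, it lowers $u$ by more than $\frac12$. It then raises $\epsilon(u)$ by at least $K\epsilon$ and raises $V$ by $\epsilon$.

In the second half, suppose the policy departs from the reference on a fraction $x'$ of the resources. Then $\epsilon(u)$ changes by at most $x'$, while $W$ rises by $x'/2$ and $V$ is unchanged.

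Thus $\epsilon(u)+2W-KV$ never decreases from one half-round to the next. It starts positive and $\epsilon(u)\le1$, so $2W\ge KV-1$. At the stopping time, either $|u|\ge K$ or $W\ge(K-1)/2$.

**Regrets.** After $k$ rounds, the reference has utilities $(k-V,k)$, and the hindsight optimum lies in $[k-V,k]$. The optimum is at most $k+1$ during the next round. So the reference has regret at most $3$ at all times, including the filled periods.

After $k$ rounds, the policy's welfare is at most $k-|u|$ and at most $k-W/2$. Its regret at the stopping time is therefore at least $(K-1)/4-2$. Multiplying by $A$ proves the theorem. ∎

### A.11. Proof of Proposition 2

As in A.10, we may assume that the policy is deterministic.

(a) Choose $\kappa\in(0,1]$ with $(1+\kappa)^{1-q}\le4$, and let $m$ be a large square. Present $m$ consecutive pairs $(1,\frac14),(\frac14,1)$, followed by $\sqrt m$ copies of $(1,1)$. By symmetry, suppose agent 1 receives at least half of these copies. Then present $\lceil\kappa m\rceil$ copies of $(1,\frac14)$. The total length is $T=\Theta(m)$.

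The reference gives the copies of $(1,1)$ to agent 2, and every other resource to the agent who values it at $1$. It maximizes total utility, so $\mathsf{OPT}_t$ is at most the arithmetic mean of its utilities.

Its regret during the initial pairs is at most $\frac12$. From then until agent 1 catches up, both utilities are at least $m$ and differ by at most $\sqrt m$. A second-order expansion of $w_q$ at the diagonal bounds the regret by $C_q$.

Afterwards, $B_t^{*1}/B_t^{*2}\in[1,1+\kappa]$. The gradient $\lambda=\nabla w_q(B_t^*)$ thus has $\lambda^2/\lambda^1\in[1,4]$, and the reference has zero waste at $\lambda$. Concavity and homogeneity give $w_q(B)\le\langle\lambda,B\rangle$ for all $B\ge0$, with equality at $B_t^*$. So the reference is optimal at these times.

At time $T$, we have $\lambda^2-\lambda^1\ge c_q$. The policy has wasted at least $c_q\sqrt m/2$ at this price, and its regret is at least as large.

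(b) Present $T/3$ copies of $(0,1,1)$. By symmetry, suppose agent 3 receives at most half of them. Then present $T/3$ copies of $(0,1,0)$ and $T/3$ copies of $(1,0,0)$.

Here $\mathsf{OPT}_t=(t-2T/3)_+$. Giving the three groups to agents 3, 2 and 1, respectively, attains it at every time. The policy leaves agent 3 with at most $T/6$, so its final regret is at least $T/6$. ∎

## B. Additional results

**Lemma 5.** *For IID arrivals, the estimation error $\varepsilon_t$ satisfies (4).*

*Proof.* For a class of sets with VC dimension $d$, the expected largest difference between empirical and true probabilities over $t$ samples is at most $C\sqrt{d/t}$ (Vershynin 2018, Section 8.3). By the bounded differences inequality, this difference exceeds its mean by $u$ with probability at most $\exp(-2tu^2)$.

Apply this to the sets
$$
\{b:\arg\max_j\lambda^jb^j=S,\ b^i>y\},
$$
indexed by $\lambda,S,i$ and $y$. Each is an intersection of at most $n^2+1$ open or closed half-spaces, so the VC dimension is bounded in terms of $n$. Write $b^i=\int_0^1\mathbf 1\{b^i>y\}\,dy$ and sum over $S$. This shows that $\varepsilon_t$ is at most $2^n$ times the largest deviation over these sets, which gives the tail bound.

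For $\lambda,\lambda'\in\Delta_n$, let $\pi_u$ be the price rule at $\lambda+u(\lambda'-\lambda)$ that splits ties equally. The vector $b*\pi_u(b)$ is a subgradient of $h(\cdot,b)$ at that price, so
$$
h(\lambda',b)-h(\lambda,b)=\int_0^1\langle b*\pi_u(b),\lambda'-\lambda\rangle\,du .
$$
Hence $H_t/t-f$ is $\varepsilon_t$-Lipschitz for $\|\cdot\|_1$. Both inclusions in (4) follow from the definitions. ∎
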